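# A short proof of the Ivorra–Yamazaki theorem on mixed Hodge structures with modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivorra and Yamazaki showed that mixed Hodge structures with modulus form an abelian category containing Laumon's 1-motives. They attached such structures to varieties with modulus and proved a duality theorem for them. We give a short proof of all four results from classical Hodge theory. Replacing the Hodge filtration by its quotients turns the axioms into one commutative triangle. The geometric objects then come from a single exact sequence, and their duality follows from Serre duality by looking at supports and degrees.

## 1. Introduction

### 1.1. The theorem

A *tower* is a sequence of finite-dimensional complex vector spaces $V^k$, $k\in\mathbb Z$, with linear maps $V^k\to V^{k-1}$. It is *finite* if almost all $V^k$ vanish.

A *mixed Hodge structure with modulus* [IY] consists of a mixed Hodge structure $H$, finite towers $A$ and $I$ (written $H_{\rm add}$ and $H_{\rm inf}$ in [IY]), and subspaces
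$$\mathcal F^k\subset \mathcal H^k:=H_{\mathbb C}\oplus A^k\oplus I^k$$
such that:

- (a) the $\mathcal F^k$ form a subtower, where $H_{\mathbb C}$ is regarded as a constant tower;
- (b) $h\in H_{\mathbb C}$ lies in $F^kH_{\mathbb C}$ if and only if $h+a\in\mathcal F^k$ for some $a\in A^k$;
- (c) $\mathcal H^k=\mathcal F^k+H_{\mathbb C}+A^k$;
- (d) $A^k\cap\mathcal F^k=0$.

A morphism is a triple of morphisms on $H,A,I$ that preserves $\mathcal F$. This defines the category $\mathbf{MHSM}$.

The twist $\mathcal H(m)$ replaces $H$ by $H(m)$ and the index $k$ by $k+m$. The free part $\mathcal H_{\rm fr}$ kills the torsion of $H_{\mathbb Z}$. The dual $\mathcal H^\vee$ has, in place of $H,A^k,I^k,\mathcal F^k$, the data
$$H^\vee,\qquad (I^{1-k})^\vee,\qquad (A^{1-k})^\vee,\qquad (\mathcal F^{1-k})^\perp .$$

Let $\mathbf{MHS}_1$ be the category of free mixed Hodge structures of type $\{(0,0),(-1,0),(0,-1),(-1,-1)\}$ with $\mathrm{Gr}^W_{-1}$ polarizable. The full subcategory $\mathbf{MHSM}_1$ is defined by requiring $H\in\mathbf{MHS}_1$ and $A^k=I^k=0$ for $k\ne0$.

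A *triple* $(X,Y,Z)$ consists of a smooth proper complex variety $X$ and effective divisors $Y,Z$ with disjoint supports, such that $D=(Y+Z)_{\rm red}$ has simple normal crossings. Working componentwise, we take $X$ connected of dimension $d$. Given a second triple $(X_1,Y_1,Z_1)$, call a morphism $f:X\to X_1$ *admissible* if $f(X)\not\subset|Y_1|\cup|Z_1|$ and
$$Y\le f^*Y_1,\qquad f^{-1}|Z_1|\subset|Z|,\qquad f^*(Z_1-Z_{1,\rm red})\le Z-Z_{\rm red}.$$

**Theorem** (Ivorra–Yamazaki [IY]).

1. *$\mathbf{MHSM}$ is abelian, contains mixed Hodge structures as a full subcategory, and is stable under duals and Tate twists.*
2. *$\mathbf{MHSM}_1$ is equivalent to the category of Laumon 1-motives over $\mathbb C$. Cartier duality corresponds to $\mathcal H\mapsto\mathcal H^\vee(1)$.*
3. *Each triple and each integer $n$ give an object $\mathcal H^n(X,Y,Z)$ of $\mathbf{MHSM}$, contravariant for admissible morphisms. Its underlying mixed Hodge structure is $H^n(X\setminus Z,Y;\mathbb Z)$. Its spaces $\mathcal F^k\subset\mathcal H^k$ are $\mathbb H^n(C_k^{\ge k})\subset\mathbb H^n(C_k)$, where*
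$$C_k^p=\begin{cases}\Omega^p_X(\log D)(-Y)&p<k,\\ \Omega^p_X(\log D)(Z-D)&p\ge k.\end{cases}$$
4. *There is a canonical isomorphism $\mathcal H^n(X,Y,Z)^\vee\cong\mathcal H^{2d-n}(X,Z,Y)(d)_{\rm fr}$.*

Here $\mathbb H^n$ is hypercohomology on $X^{\rm an}$. Superscripts such as $\ge k$ and $<k$ denote stupid truncations.

### 1.2. Previous proofs, and what is new

The only proof of the whole theorem that I know is in [IY]. The present paper contributes a simpler proof, which differs from it in four ways.

- **Construction.** In [IY, §4.3–4.4], axioms (a)–(d) are verified using a diagram of nine complexes, two splittings and a five-part comparison theorem. Here Lemma 1 removes the axioms at the outset. The object is then written down directly, and abelianness is formal.
- **Weights.** Compatibility of the duality with weights has been obtained from bifiltered complexes [IY, §4.1, §5.1], from mixed Hodge modules [BVS, Lemma 2.6], and by gluing mixed Hodge complexes [St, §3]. Lemma 4 reduces it in a few lines to ordinary Poincaré duality on $X\setminus D$.
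- **Duality.** Three orthogonality observations make the pairing a morphism in $\mathbf{MHSM}$. The dimension count of [IY, §5.3] is not needed.
- **1-motives.** In [IY, §3], part (2) is reduced through an intermediate category to a theorem of Kato–Russell [KR], which reformulates one of Barbieri-Viale [BV]. We derive it directly from Deligne's theory, including Cartier duality.

Several ideas are borrowed. The diagrams in Lemma 1 are modelled on enriched and formal Hodge structures [BS, BV, M]. Special cases of that lemma appear in [IY, §7] as comparison results, but are not used there to prove the theorem. The complexes $C_k$ and the use of Serre duality come from [IY]. The splitting in §4.1 goes back to [KR, §1.2], and the functor in §5.1 is essentially that of [BV]. Lemmas 2 and 3 are standard, and we include their proofs.

### 1.3. Classical inputs

Put $U=X\setminus D$. Parts (1), (3) and (4) use Serre duality and the following facts, none of which involves multiplicities.

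**(H1)** Mixed Hodge structures form an abelian category, and morphisms are strict for $W$ and $F$. The cohomology of pairs of varieties carries functorial mixed Hodge structures. The group $H^n$ of a smooth variety has weights $\ge n$. See [D2] and [D3, §8].

**(H2)** Let $Y^{[q]}$ be the disjoint union of the $q$-fold intersections of components of $Y$. The total complex of
$$\Omega_X^\bullet(\log Z_{\rm red})\to\Omega^\bullet_{Y^{[1]}}\to\Omega^\bullet_{Y^{[2]}}\to\cdots$$
computes $H^*(X\setminus Z,Y;\mathbb C)$. Its filtration by degree of forms induces the Hodge filtration, and the associated spectral sequence degenerates at $E_1$. This is the mixed cone description of relative cohomology [D3, 8.1.9, 8.3.8], [PS, Theorem 3.22].

**(P1)** The cup product
$$H^n(X\setminus Z,Y;\mathbb Z)\times H^{2d-n}(X\setminus Y,Z;\mathbb Z)\to H^{2d}_c(U,\mathbb Z)=\mathbb Z(-d)$$
is perfect modulo torsion. This is topological Lefschetz duality [Ha, Theorem 3.43] for the complement of an open regular neighbourhood of $D$.

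**(P2)** The Poincaré pairing $H^n_c(U,\mathbb Q)\otimes H^{2d-n}(U,\mathbb Q)\to\mathbb Q(-d)$ is a morphism of mixed Hodge structures [F].

The inputs for part (2) are stated in §5.

## 2. Removing the axioms: proof of (1)

A *diagram* consists of a mixed Hodge structure $H$, towers $Q$ and $I$, and maps of towers
$$H_{\mathbb C}\xrightarrow{\ s\ }Q\xrightarrow{\ v\ }H_{\mathbb C}/F^\bullet,\qquad I\xrightarrow{\ u\ }Q,$$
such that $vs$ is the projection and the towers $I$ and $\ker v$ are finite.

**Lemma 1.** *$\mathbf{MHSM}$ is equivalent to the category of diagrams.*

*Proof.* Given an object of $\mathbf{MHSM}$, put $Q^k=\mathcal H^k/\mathcal F^k$, with the evident maps $s$ and $u$. By (d), $A^k$ embeds in $Q^k$. By (c) and (b), the map $H_{\mathbb C}\to Q^k/A^k$ is onto with kernel $F^k$. This defines $v$, with kernel $A$.

Given a diagram, put $A=\ker v$ and let $\mathcal F$ be the kernel of
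$$\pi:H_{\mathbb C}\oplus A\oplus I\to Q,\qquad (h,a,c)\mapsto s(h)+a+u(c).$$
Axioms (a) and (d) are clear. Axiom (b) says that $\ker(vs)=F^\bullet$. Since $vs$ is onto, we have $Q=s(H_{\mathbb C})+A$. This gives (c) and the surjectivity of $\pi$. The two constructions are functorial and mutually inverse. ∎

By (H1), the functors $H\mapsto H_{\mathbb C}$ and $H\mapsto H_{\mathbb C}/F^k$ are exact. So the termwise kernel and cokernel of a morphism of diagrams are again diagrams, and image equals coimage termwise. Thus $\mathbf{MHSM}$ is abelian. The five lemma for $0\to A\to Q\to H_{\mathbb C}/F^\bullet\to0$ also gives:
$$\text{a morphism that is bijective on }H_{\mathbb Z},\ A\text{ and }I\text{ is an isomorphism.}\tag{2.1}$$

Mixed Hodge structures are the objects with $A=I=0$, and twists clearly preserve the axioms. For duals, note that (b)–(d) say that the graded pieces of $\mathcal F^k$ for the flag $A^k\subset A^k\oplus H_{\mathbb C}\subset\mathcal H^k$ are $0,\ F^k,\ I^k$. The graded pieces of $(\mathcal F^k)^\perp$ for the dual flag are therefore $0,\ (F^k)^\perp,\ (A^k)^\vee$, as required. Axiom (a) is preserved by transposition. This proves (1).

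## 3. The construction

For a divisor $E$ supported on $D$, write $\Omega(E)$ for the complex $\Omega_X^\bullet(\log D)(E)$. We use three such complexes:
$$K_-=\Omega(-Y)\ \subset\ K=\Omega(-Y_{\rm red})\ \subset\ K_+=\Omega(Z-D).$$
Let $H=H^n(X\setminus Z,Y;\mathbb Z)$.

**Lemma 2.** *We have $\mathbb H^n(K)=H_{\mathbb C}$, $\ \mathbb H^n(K^{\ge k})=F^kH_{\mathbb C}$ and $\mathbb H^n(K^{<k})=H_{\mathbb C}/F^k$.*

*Proof.* By (H2), it suffices to show that for each $p$ the sequence
$$0\to K^p\to\Omega^p_X(\log Z_{\rm red})\to\Omega^p_{Y^{[1]}}\to\Omega^p_{Y^{[2]}}\to\cdots$$
is exact. This is trivial away from $Y$.

Near a point of $Y$, choose coordinates with $D=\{t_1\cdots t_r=0\}$. To a monomial form $t^a\,dt_J$ attach the set $\Sigma=\{i\le r: a_i=0,\ i\notin J\}$. The form has nonzero restriction to the stratum $\{t_i=0 \text{ for } i\in\sigma\}$ exactly when $\sigma\subset\Sigma$.

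Grouping monomials by $\Sigma$ splits $\Omega^p_X\to\Omega^p_{Y^{[1]}}\to\cdots$ into finitely many summands. Each is a vector space tensored with the augmented cochain complex of the simplex on $\Sigma$. It is therefore exact unless $\Sigma=\emptyset$, and that summand is $K^p$. ∎

**Lemma 3** (cf. [EV, §2]). *The inclusions $K_-\subset K\subset K_+$ are quasi-isomorphisms.*

*Proof.* Both are composites of inclusions $\Omega(E-T)\subset\Omega(E)$, where the component $T$ of $D$ has multiplicity $m\ne0$ in $E$. Take local coordinates adapted to $D$ with $T=\{t=0\}$. Contraction $\iota$ with $t\,\partial/\partial t$ preserves both complexes. The Lie derivative $d\iota+\iota d$ acts on their quotient as multiplication by $-m$. Hence the quotient is acyclic. ∎

Put $N=K/K_-$ and $P=K_+/K$. These complexes are supported on the disjoint sets $|Y|$ and $|Z|$, so $K_+/K_-=N\oplus P$. We obtain an exact sequence
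$$0\to K_-^{<k}\to K_+^{<k}\to N^{<k}\oplus P^{<k}\to0.\tag{3.1}$$

**Definition.** $\mathcal H^n(X,Y,Z)$ is the object given by the diagram
$$H_{\mathbb C}=\mathbb H^n(K_-)\xrightarrow{\ s\ }Q^k:=\mathbb H^n(K_-^{<k})\xrightarrow{\ v\ }\mathbb H^n(K^{<k})=H_{\mathbb C}/F^k,$$
$$I^k:=\mathbb H^{n-1}(P^{<k})\xrightarrow{\ u\ }Q^k .$$
Here $s$ is truncation, $v$ is induced by inclusion, and $u$ is the connecting map of (3.1).

Clearly $vs$ is the projection. All spaces are finite-dimensional because the terms of the complexes are coherent. For $k\le0$, and by Lemma 3 for $k>d$, the map $v$ is bijective and $I^k=0$. So this is a diagram.

Since $v$ is onto for every $n$, the connecting map also identifies $\mathbb H^{n-1}(N^{<k})$ with $A^k=\ker v$.

**Functoriality.** An admissible $f$ gives a map of pairs $(X\setminus Z,Y)\to(X_1\setminus Z_1,Y_1)$, hence a morphism of mixed Hodge structures.

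Let $\Omega(E)$ be one of $K_-,K,K_+$, and let $\Omega(E_1)$ be its counterpart on $X_1$. We claim that pullback of forms sends $\Omega(E_1)$ into $\Omega(E)$. The terms are locally free, so it suffices to check this in codimension one. Away from $D$ the pullbacks are holomorphic, because sections of $\Omega(E_1)$ are holomorphic away from $Z_1$. At a general point of a component $T$ of $D$, logarithmic forms pull back to logarithmic forms, and
$$\operatorname{ord}_Tf^*E_1\le\operatorname{ord}_TE.$$
For $T\subset|Y|$, this inequality follows from the first admissibility condition, which also gives $f(T)\cap|Z_1|=\emptyset$. For $T\subset|Z|$, it follows from the third. This proves the claim.

On the quotients $K_+/K_-$, pullback sends the summand supported on $Z_1$ into the summand supported on $Z$, because $f^{-1}|Z_1|\subset|Z|$. So $f^*$ commutes with $s,v,u$ and is a morphism of diagrams. Being pullback, it respects composition.

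## 4. Duality

### 4.1. End of the proof of (3)

We have $C_k=K_-+K_+^{\ge k}$, so there is an exact sequence
$$0\to C_k\to K_+\to N^{<k}\oplus P^{<k}\to0.\tag{4.1}$$
The quasi-isomorphism $K_-\to K_+$ factors through $C_k$. It therefore splits the long exact sequence:
$$\mathbb H^n(C_k)=\mathbb H^n(K_-)\oplus\mathbb H^{n-1}(N^{<k})\oplus\mathbb H^{n-1}(P^{<k})=H_{\mathbb C}\oplus A^k\oplus I^k=\mathcal H^k.\tag{4.2}$$
The tower maps are induced by the inclusions $C_k\subset C_{k-1}$.

Truncating (4.1) to degrees $<k$ gives (3.1). So truncation $\mathbb H^n(C_k)\to\mathbb H^n(C_k^{<k})=Q^k$ is the map $\pi$ of Lemma 1. It is onto for every $n$, so its kernel is $\mathcal F^k=\mathbb H^n(C_k^{\ge k})$. This completes (3). The three summands in (4.2) are those of [IY, §4.4], so our object is the one defined there.

### 4.2. The underlying Hodge structures

From now on, primes refer to the triple $(X,Z,Y)$ and to cohomological degree $2d-n$. Let $j:U\to X$ be the inclusion and put $R=\Omega(-D)$.

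The exact sequence of Lemma 2 for $(X,D,0)$ shows that $R$ resolves $j_!\mathbb C$. Thus $\mathbb H^{2d}(R)=H^{2d}_c(U,\mathbb C)=\mathbb C$. Also $R^d=\Omega^d_X$, and the map $H^d(X,\Omega_X^d)\to\mathbb H^{2d}(R)$ is onto for degree reasons. Both spaces are lines, so this map is bijective.

**Lemma 4.** *The cup product is computed over $\mathbb C$ by $\wedge:K\otimes K'\to R$. It gives an isomorphism of mixed Hodge structures $H'(d)_{\rm fr}\to H^\vee$.*

*Proof.* Let $S$ be obtained from $\mathbb Z_U$ by extension by zero across $Y$ and derived direct image across $Z$. Then $H=\mathbb H^n(S)$ and $S\otimes\mathbb C\simeq K$. The stalks of $S\otimes^{\mathbf L}S'$ vanish along $D$, so $S\otimes^{\mathbf L}S'=j_!\mathbb Z$. This identification defines the cup product.

By adjunction, a morphism out of $j_!\mathbb C$ in the derived category is determined by its restriction to $U$. On $U$ the cup and wedge products both come from multiplication of constants, so they agree. By Lemma 2, it follows that $F^kH_{\mathbb C}\perp F^lH'_{\mathbb C}$ when $k+l>d$.

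Now take $x\in W_aH_{\mathbb Q}$ and $y\in W_bH'_{\mathbb Q}$ with $a+b<2d$. Then $a<n$ or $b<2d-n$, and by symmetry we may assume $a<n$. Since $H^n(X\setminus Z)$ has weights $\ge n$, the class $x$ maps to zero there. So $x$ comes from $H^{n-1}(Y)$.

Because $|Y|$ and $|Z|$ are disjoint, $H^{n-1}(D)\to H^{n-1}(Y)$ is onto. Hence $x$ comes from a class $\tilde x\in H^n(X,D)=H^n_c(U)$. By strictness we can take $\tilde x\in W_a$. Then (P2) gives
$$x\cup y=\tilde x\cup y|_U=0 .$$
Thus $H'(d)_{\rm fr}\to H^\vee$ is a morphism of mixed Hodge structures. It is bijective by (P1). ∎

### 4.3. Proof of (4)

Let $k+l=d+1$. The wedge product maps both $K_-\otimes K'_+$ and $K_+\otimes K'_-$ to $R$. In complementary degrees, these are perfect pairings of vector bundles into $\Omega_X^d$. Moreover
$$K_+^{\ge k}\wedge (K'_+)^{\ge l}=0\tag{4.3}$$
for degree reasons. We therefore get a pairing $C_k\otimes C'_l\to R$. It is again perfect in complementary degrees, since $p<k$ if and only if $d-p\ge l$.

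The induced pairing
$$\mathcal H^k\times\mathcal H'^{\,l}=\mathbb H^n(C_k)\times\mathbb H^{2d-n}(C'_l)\to\mathbb C\tag{4.4}$$
is perfect. Indeed, the subcomplex $C_k^{\ge p}$ pairs with the quotient $(C'_l)^{\le d-p}$. By descending induction on $p$, Serre duality and the five lemma show that this pairing is perfect on hypercohomology. The case $p=0$ is (4.4).

The tower maps are adjoint under (4.4), since they are induced by inclusions of complexes of forms. We make three observations.

1. **$H_{\mathbb C}\perp A'^{\,l}\oplus I'^{\,l}$, and symmetrically $H'_{\mathbb C}\perp A^k\oplus I^k$.** Classes in $H_{\mathbb C}$ come from $K_-$, which pairs with all of $K'_+$. By (4.1), $A'^{\,l}\oplus I'^{\,l}$ maps to zero in $\mathbb H^{2d-n}(K'_+)$.
2. **$A^k\perp A'^{\,l}$ and $I^k\perp I'^{\,l}$.** Classes in $A^k$ and $I'^{\,l}$ are images, under connecting maps, of classes of complexes supported on $Y$. They therefore lift to cohomology with supports in $Y$. Likewise, classes in $I^k$ and $A'^{\,l}$ lift to cohomology with supports in $Z$. Classes with disjoint supports have product zero.
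3. **$\mathcal F^k\perp\mathcal F'^{\,l}$.** This follows from (4.3).

By the first two observations, the perfect pairing (4.4) is the direct sum of three perfect pairings. These give isomorphisms
$$H'_{\mathbb C}\cong H_{\mathbb C}^\vee,\qquad A'^{\,l}\cong (I^k)^\vee,\qquad I'^{\,l}\cong(A^k)^\vee .$$
The first is the complexification of the isomorphism in Lemma 4, because $K_-\subset K$ and $K'_-\subset K'$.

Take $l=m+d$ and $k=1-m$ for $m\in\mathbb Z$. By the third observation, these maps form a morphism
$$\mathcal H^{2d-n}(X,Z,Y)(d)_{\rm fr}\to\mathcal H^n(X,Y,Z)^\vee$$
in $\mathbf{MHSM}$. It is an isomorphism by (2.1). ∎

## 5. Laumon 1-motives: proof of (2)

This section is independent of §§3–4.

A Laumon 1-motive [L, §5] is a homomorphism $M=[L\times\hat I\to G]$. Here $L$ is a lattice, $\hat I$ is the formal vector group with Lie algebra $I$, and $G$ is a connected commutative algebraic group. The group $G$ is an extension of an abelian variety $B$ by $T\times A$, with $T$ a torus and $A$ a vector group. Put $G_\times=G/A$ and $M_\times=[L\to G_\times]$.

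We use two results of Deligne.

**(M1)** [D3, 10.1.3] Deligne 1-motives $M_\times$ are equivalent to objects $H$ of $\mathbf{MHS}_1$. The equivalence is given by
$$H_{\mathbb Z}=L\times_{G_\times}\operatorname{Lie}G_\times,\quad W_{-1}=H_1(G_\times),\quad W_{-2}=H_1(T),\quad H_{\mathbb C}/F^0=\operatorname{Lie}G_\times .$$

**(M2)** [D3, 10.1.7–10.1.8] $M_\times$ has a universal vector extension $[L\to G^\natural]$. Every extension of $M_\times$ by a vector group is, up to unique isomorphism, its pushout along a unique linear map. The projection from $H_{\mathbb Z}=L\times_{G^\natural}\operatorname{Lie}G^\natural$ induces an isomorphism $H_{\mathbb C}\cong\operatorname{Lie}G^\natural$.

### 5.1. The equivalence

For an object of $\mathbf{MHSM}_1$, the diagram of Lemma 1 is determined by its part with $k=0$. Since $\exp$ is bijective on $A$, we have $H_{\mathbb Z}=L\times_G\operatorname{Lie}G$. So $M$ gives the diagram
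$$H_{\mathbb C}\xrightarrow{\ s\ }\operatorname{Lie}G\xrightarrow{\ v\ }\operatorname{Lie}G_\times=H_{\mathbb C}/F^0,\qquad I\xrightarrow{\ u\ }\operatorname{Lie}G .$$
Call the corresponding object $\mathcal H(M)$.

First suppose $I=0$. By (M1) and (M2), the motives $[L\to G]$ form a category equivalent to that of triples $(H,A,\alpha:F^0H_{\mathbb C}\to A)$, where $\alpha=s|_{F^0}$. Diagrams with $I=0$ are described by the same triples, since $Q^0$ is the pushout of $H_{\mathbb C}$ along $s|_{F^0}:F^0\to\ker v$.

In general, a homomorphism $\hat I\to G$ is the same as a linear map $I\to\operatorname{Lie}G$. There are also no nonzero homomorphisms between lattices and formal vector groups. Hence $M\mapsto\mathcal H(M)$ is an equivalence.

### 5.2. Cartier duality

Recall the definition of the dual $M^*=[X^*(T)\times\widehat{A^\vee}\to G^*]$ from [L, §5]. The group $G^*$ classifies extensions of $B$ by $\mathbb G_m$ together with a lift of $L\times\hat I\to B$. It is an extension of $\operatorname{Pic}^0B$ by $\operatorname{Hom}(L,\mathbb G_m)\times I^\vee$. A character $\chi$ of $T\times A$ is sent to the pushout $\chi_*M$. We compute $\mathcal H(M^*)$.

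**The exponential of $G^*$.** Put $\bar H=H/W_{-2}$, and let $\bar\pi:\bar H_{\mathbb C}\oplus I\to\operatorname{Lie}B$ be induced by $\pi$. The map $\pi$ sends $W_{-2}H_{\mathbb C}\oplus A$ isomorphically onto $\operatorname{Lie}(T\times A)$. So projection identifies $\mathcal F:=\mathcal F^0=\ker\pi$ with $\ker\bar\pi$.

For a linear form $\psi$ on $\bar H_{\mathbb C}\oplus I$, put
$$E_\psi=(\operatorname{Lie}B\times\mathbb C^\times)\big/\{(\gamma,e^{-\psi(\gamma)}):\gamma\in H_1(B,\mathbb Z)\}.$$
This extension of $B$ is algebraic by GAGA. Lift $L$ to it by $h\mapsto(\bar\pi h,e^{-\psi(h)})$ for $h\in\bar H_{\mathbb Z}$. Lift $I$ to its Lie algebra by $c\mapsto(\bar\pi c,-\psi(c))$.

The resulting point of $G^*$ depends additively and holomorphically on $\psi$. It is zero if $\psi=\lambda\bar\pi$ for a linear form $\lambda$, since $(x,z)\mapsto ze^{\lambda(x)}$ is then a splitting that kills the lifts. We obtain a holomorphic homomorphism
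$$\varepsilon:\mathcal F^\vee\to G^*(\mathbb C),\qquad\psi|_{\mathcal F}\mapsto[E_\psi].$$

Consider the exact sequence
$$0\to(L_{\mathbb C}\oplus I)^\vee\to\mathcal F^\vee\to(F^0H_1(B,\mathbb C))^\vee=H^1(B,\mathcal O)\to0 .$$
On its two ends, $\varepsilon$ induces up to sign the usual exponentials of $\operatorname{Hom}(L,\mathbb G_m)\times I^\vee$ and of $\operatorname{Pic}^0B$. Hence $d\varepsilon$ identifies $\mathcal F^\vee$ with $\operatorname{Lie}G^*$, and $\varepsilon$ is the exponential map. The vector part of $G^*$ is $I^\vee$, embedded in $\mathcal F^\vee$ by restriction.

**The pushouts.** Let $\varphi\in\operatorname{Hom}(H_{\mathbb Z},\mathbb Z(1))$ and $\mu\in A^\vee$. Let $\chi_\varphi$ be the character of $T$ defined by $\varphi|_{H_1(T)}$, and let $\chi=\chi_\varphi e^\mu$, an analytic character of $T\times A$.

Choose a linear form $\lambda$ on $\operatorname{Lie}G$ extending $d\chi$. Then $\psi=\varphi+\mu-\lambda\pi$ vanishes on $W_{-2}H_{\mathbb C}\oplus A$, so it is a form on $\bar H_{\mathbb C}\oplus I$. Write $\bar x$ for the image of $x\in\operatorname{Lie}G$ in $\operatorname{Lie}B$, and consider
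$$G\to E_\psi,\qquad \exp x\mapsto(\bar x,e^{\lambda(x)}).$$
For $h\in H_{\mathbb Z}$ and $c\in I$ we have $e^{\lambda(sh)}=e^{-\psi(h)}$ and $\lambda(uc)=-\psi(c)$. So this homomorphism is well defined and respects the lifts. It restricts to $\chi$ on $T\times A$. Therefore
$$\chi_*M=\varepsilon\big((\varphi+\mu)|_{\mathcal F}\big).\tag{5.1}$$

Taking $\varphi=0$ and differentiating in $\mu$ shows that the map $u$ of $M^*$ is the restriction $A^\vee\to\mathcal F^\vee$.

Taking $\mu=0$ shows that $\varphi\mapsto(\chi_\varphi,\varphi|_{\mathcal F})$ maps $\operatorname{Hom}(H_{\mathbb Z},\mathbb Z(1))$ to the lattice $X^*(T)\times_{G^*}\operatorname{Lie}G^*$ of $M^*$. This map preserves the weight filtrations. On graded pieces it gives, up to sign, the standard isomorphisms from the $\mathbb Z(1)$-duals of $L$, $H_1(B)$ and $H_1(T)$ to $H_1(\operatorname{Hom}(L,\mathbb G_m))$, $H_1(\operatorname{Pic}^0B)$ and $X^*(T)$. It is therefore an isomorphism of weight-filtered lattices.

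Under these identifications, the map $\pi$ of $M^*$ is the restriction
$$H_{\mathbb C}^\vee\oplus I^\vee\oplus A^\vee\to\mathcal F^\vee .$$
Its kernel is $\mathcal F^\perp$, and by (b) this also identifies the Hodge filtrations. The identifications involve no choices, so $\mathcal H(M^*)\cong\mathcal H(M)^\vee(1)$ naturally in $M$. This proves (2) and completes the proof of the theorem. ∎
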